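\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset=\varnothing
\newcommand{\NN}{\mathbb N}
\newcommand{\cB}{\mathcal B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[A short proof for normally spanned sets]{A short proof of the minor characterisation of normally spanned sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal tree, colouring number, rooted minor}
\subjclass[2020]{05C63, 05C83, 05C05}

\begin{document}

\begin{abstract}
Lorenz and Pitz proved that a set $U$ of vertices in a connected graph lies in a normal tree precisely when all $U$-rooted minors have countable colouring number. When $U$ is the whole vertex set, this is Halin's normal spanning tree conjecture, first proved by Pitz.

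We give a short proof from first principles. It uses no induction on the size of the graph or of $U$. Instead, we attach one countable set to each vertex and let these sets steer a greedy construction of the tree in $\omega$ steps.
\end{abstract}

\maketitle

\section{Introduction}

A rooted tree $T$ in a graph $G$ is \textbf{normal} if any two vertices linked by a $T$-path are comparable in its tree order. Here a $T$-path is a non-trivial path in $G$ that meets $T$ exactly in its two ends and uses no edge of $T$. Jung~\cite{Jung} showed that countable connected graphs have normal spanning trees, whereas an uncountable complete graph has none.

Call a well-order of the vertices of a graph \textbf{good} if each vertex has just finitely many earlier neighbours. The graphs with a good well-order are those of \textbf{countable colouring number}, a notion due to Erd\H{o}s and Hajnal~\cite{EH}. Halin~\cite{Halin} conjectured that this notion governs the existence of normal spanning trees, and Pitz confirmed this.

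\begin{thm}[Pitz~\cite{PitzHalin}]
\label{thm_spanning}
The connected graphs with a normal spanning tree are exactly those all of whose minors have countable colouring number.
\end{thm}

Lorenz and Pitz extended this result to trees that need only cover a given set $U\subseteq V(G)$. Say that $U$ is \textbf{normally spanned} if some normal tree in $G$ contains it, and that a minor of $G$ is \textbf{$U$-rooted} if each of its branch sets meets $U$.

\begin{thm}[Lorenz and Pitz {\cite[Theorems~1.2 and~6.1]{LP}}]
\label{thm_main}
For a connected graph $G$ and a set $U\subseteq V(G)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
    \item\label{m1} $U$ is normally spanned in $G$;
    \item\label{m2} all $U$-rooted minors of $G$ have countable colouring number;
    \item\label{m3} all $U$-rooted minors of $G$ with countable branch sets have countable colouring number.
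\end{enumerate}
\end{thm}

This paper gives a short, self-contained proof of Theorem~\ref{thm_main}. Theorem~\ref{thm_spanning} is the case $U=V(G)$, so we obtain a new proof of that result too.

The proofs in \cite{PitzHalin} and \cite{LP} are inductions on cardinality. Both establish a closure lemma, by way of Aronszajn trees, and use it to build a continuous chain of smaller subgraphs, treating regular and singular cardinals separately. Both then need a device for carrying normality from these subgraphs over to $G$: dominated torsos in \cite{PitzHalin} (see also Wojciechowski~\cite{Woj}), and well-connected adhesion sets in~\cite{LP}. Both rely on Jung's theorem on dispersed sets. Singular compactness also enters the recent work of Bowler, Lorenz, Pitz and Stegemann~\cite{BLPS} on uncountable tree-width.

Our proof needs none of these steps. It starts from the greedy algorithm with which Pitz~\cite{PitzUnified,PitzQuick} reproved the sufficient conditions of Halin and of Diestel for normal spanning trees. From \cite{LP} we keep two ideas, both in reduced form and both proved below: the recursive choice of bags, which goes back to Brochet and Diestel~\cite{BD}, and the contraction of a matching to make a minor $U$-rooted. The new step is to turn a good well-order of the bags directly into an input for the greedy algorithm, which then covers all of $U$ in a single run.

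\subsection{Organisation of this paper}

Section~\ref{sec_forwards} fixes notation and proves \ref{m1}$\Rightarrow$\ref{m2}. As \ref{m2}$\Rightarrow$\ref{m3} is trivial, this leaves \ref{m3}$\Rightarrow$\ref{m1}. We describe the greedy algorithm in Section~\ref{sec_greedy}, construct the bags in Section~\ref{sec_bags}, and combine the two in Section~\ref{sec_hard}.

\section{The forwards implication}
\label{sec_forwards}

\subsection{Background and notation}

Our terminology is that of \cite{Diestel}. Finite sets count as countable, and we identify components with their vertex sets. For $X\subseteq V(G)$, the \textbf{neighbourhood} $N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. The \textbf{branch sets} of a minor are disjoint connected sets of vertices of $G$, one for each vertex of the minor, such that the branch sets of adjacent vertices are joined by an edge of $G$.

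In a rooted tree $T$ we write $s\le t$ if $s$ lies on the path from the root to $t$. The length of this path is the \textbf{height} of $t$, and its vertices form the finite chain $\lceil t\rceil=\{s: s\le t\}$. If $T$ is normal in $G$ and $C$ is a component of $G-T$, then any two vertices of $N(C)$ are linked by a $T$-path through $C$, so $N(C)$ is a chain.

\subsection{Proof that (1) implies (2)}

Let $T$ be a normal tree containing $U$, and consider a $U$-rooted minor of $G$. Every branch set $X$ meets $T$, so we may choose $t_X\in X\cap V(T)$ of least height. Well-order the branch sets so that the height of $t_X$ is non-decreasing. We show that $t_Y\in\lceil t_X\rceil$ whenever $Y$ is an earlier neighbour of $X$. Since $\lceil t_X\rceil$ is finite and the vertices $t_Y$ are distinct, the well-order is then good.

Take a $t_Y$--$t_X$ path in $G[X\cup Y]$, and let $t_Y=s_0,s_1,\dots,s_m=t_X$ be its vertices in $T$, in order. None of them has smaller height than $t_Y$. Consecutive ones are linked by an edge of $T$ or by a $T$-path, so they are comparable. Hence if $t_Y\le s_k$, then $s_{k+1}$ is comparable with $t_Y$, and comparing heights gives $t_Y\le s_{k+1}$. By induction, $t_Y\le t_X$. \qed

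\section{Greedy normal trees}
\label{sec_greedy}

The next lemma is an abstract form of Pitz's algorithm from \cite{PitzUnified} and \cite[\S4]{PitzQuick}. It applies to every connected graph.

\begin{lemma}
\label{lem_greedy}
Let $G$ be a connected graph, and let a countable set $F(v)\subseteq V(G)$ be given for each vertex $v$. Then $G$ has a normal tree $T$ such that for every component $D$ of $G-T$,
\begin{enumerate}[label=\textup{(T\arabic*)}]
    \item\label{T1} $N(D)$ is infinite, and
    \item\label{T2} $F(v)\cap D=\emptyset$ for all $v\in N(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the standard way to extend a normal tree $S$ into a component $C$ of $G-S$ with finite neighbourhood. Given $x\in C$, let $t$ be the top of the non-empty finite chain $N(C)$, and let $P$ be a $t$--$x$ path with $P-t$ inside $C$. The tree $S\cup P$ is normal, because an $(S\cup P)$-path either is an $S$-path or has both ends in the chain $N(C)\cup V(P)$. The components of $G-(S\cup P)$ inside $C$ have their neighbourhoods in this finite chain, so the step can be repeated. Thus we can cover any finite subset of $C$ by adding finitely many vertices of $C$ to $S$, keeping the tree normal.

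Write each $F(v)$ as a union of finite sets $F_0(v)\subseteq F_1(v)\subseteq\cdots$. We construct normal trees $T_0\subseteq T_1\subseteq\cdots$ with a common root, such that all components of $G-T_n$ have finite neighbourhood. Let $T_0$ be a single vertex. To obtain $T_{n+1}$, extend $T_n$ as above into every component $C$ of $G-T_n$, adding at least one vertex of $C$ and covering the finite set
\[
    C\cap\bigcup_{v\in N(C)}F_n(v).
\]
Every $T_{n+1}$-path is a $T_n$-path or lies within $C\cup N(C)$ for a single such $C$, so $T_{n+1}$ is normal. As only finitely many vertices of each $C$ were added, the components of $G-T_{n+1}$ again have finite neighbourhoods.

The tree $T=\bigcup_{n\in\NN}T_n$ is normal, since a $T$-path with both ends in $T_n$ is a $T_n$-path. Let $D$ be a component of $G-T$. If $N(D)$ were finite, it would lie in some $T_n$. Then $D$ would be a component of $G-T_n$ and would meet $T_{n+1}$, which is impossible. This gives~\ref{T1}.

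For \ref{T2}, suppose that $v\in N(D)$ and $x\in F(v)\cap D$. Choose $n$ with $v\in T_n$ and $x\in F_n(v)$, and let $C$ be the component of $G-T_n$ that includes $D$. Then $v\in N(C)$ and $x\in C\cap F_n(v)$. Hence $x\in T_{n+1}$, contrary to $x\in D$.
\end{proof}

\section{Countable bags}
\label{sec_bags}

From now on, $G$ is a connected graph and $U\subseteq V(G)$ satisfies condition~\ref{m3} of Theorem~\ref{thm_main}. A \textbf{bag} is a countable connected set of vertices that meets $U$. So \ref{m3} says that every minor of $G$ whose branch sets are bags has a good well-order.

\subsection{Covering the prescribed set by bags}

We choose bags as in \cite[\S4]{BD} and \cite[Theorem~4.2]{LP}, but with no tree order and no closure step. What matters for us is property~\ref{B1} below, which the construction in \cite{LP} also provides. It makes the bags around any remaining component pairwise adjacent, as in the chordal partitions of finite graphs used by Reed and Seymour~\cite{RS}.

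\begin{lemma}
\label{lem_bags}
There are an ordinal $\sigma$ and disjoint bags $V_i$, for $i<\sigma$, that cover $U$ and satisfy the following, where $W_i:=\bigcup_{j<i}V_j$.
\begin{enumerate}[label=\textup{(B\arabic*)}]
    \item\label{B1} For $i<\sigma$, the component $D_i$ of $G-W_i$ that includes $V_i$ has $N(D_i)\subseteq N(V_i)$.
    \item\label{B2} For $i\le\sigma$, every component of $G-W_i$ has countable neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that disjoint bags $V_j$ satisfying \ref{B1} have been chosen for all $j<i$. We first check \ref{B2} for $i$. Let $C$ be a component of $G-W_i$, and let $J$ be the set of all $j<i$ for which $V_j$ meets $N(C)$. Consider $j<k$ in $J$. The set $C\cup V_k$ is connected and avoids $W_k$, so $C\subseteq D_k$. As $V_j\subseteq W_k$, we get
\[
    \emptyset\ne V_j\cap N(C)\subseteq N(D_k)\subseteq N(V_k).
\]
So the bags $V_j$ with $j\in J$ are the branch sets of a complete minor. An uncountable complete graph has no good well-order. Hence $J$ is countable, and so is $N(C)\subseteq\bigcup_{j\in J}V_j$.

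If $U\subseteq W_i$, put $\sigma=i$ and stop. Otherwise pick $u\in U\setminus W_i$, and let $D_i$ be its component in $G-W_i$. For each of the countably many $v\in N(D_i)$, choose a path in $D_i$ from $u$ to a neighbour of $v$. Then $u$ and the vertices of these paths form a bag $V_i$ satisfying~\ref{B1}. Each step covers a new vertex of $U$, so the recursion terminates.
\end{proof}

\subsection{Bags attached to a countable set}

The second consequence of \ref{m3} that we need corresponds to the simplest case of the barricade obstruction \cite[Lemma~2.4]{BCKR}. The idea of rooting it by contracting a matching is from \cite[Lemma~5.3]{LP}. For our purposes, any maximal matching will do.

\begin{lemma}
\label{lem_few}
Let $A\subseteq V(G)$ be countable, and let $\cB$ be a set of disjoint bags that avoid $A$, with $N(B)\cap A$ infinite for all $B\in\cB$. Then $\cB$ is countable.
\end{lemma}

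\begin{proof}
Take an inclusion-maximal matching in the bipartite graph that joins $a\in A$ to $B\in\cB$ whenever $a\in N(B)$. Let $A'$ be the set of matched vertices in $A$, let $B_a$ be the partner of $a\in A'$, and let $\cB'$ be the set of unmatched bags. It suffices to show that $\cB'$ is countable. By maximality, $N(B)\cap A\subseteq A'$ for all $B\in\cB'$.

The sets $X_a:=B_a\cup\{a\}$ for $a\in A'$, together with the members of $\cB'$, are disjoint bags. They are the branch sets of a minor in which each $B\in\cB'$ is adjacent to infinitely many $X_a$. In a good well-order of this minor, each $B\in\cB'$ is therefore an earlier neighbour of some $X_a$. There are countably many $X_a$, each with finitely many earlier neighbours, so $\cB'$ is countable.
\end{proof}

\section{The backwards implication}
\label{sec_hard}

It remains to choose the sets $F(v)$ so that no component meeting $U$ can satisfy both \ref{T1} and~\ref{T2}.

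\begin{proof}[Proof that \ref{m3} implies \ref{m1}]
Take $\sigma$, $V_i$, $W_i$ and $D_i$ from Lemma~\ref{lem_bags}. Let $H$ be the graph on $\{i:i<\sigma\}$ in which distinct $i$ and $j$ are adjacent if $G$ has a $V_i$--$V_j$ edge. By \ref{m3}, $H$ has a good well-order $\prec$, which need not agree with the order $<$ of the ordinals. For $j<\sigma$ put
\[
    I_j:=\{j\}\;\cup\;\{i: ij\in E(H)\text{ and } i\prec j\}\;\cup\;\{i: N(V_i)\cap V_j\text{ is infinite}\},
\]
and put $I_\sigma:=\emptyset$. The second set in this union is finite, and the third is countable by Lemma~\ref{lem_few} with $A=V_j$. So every $I_j$ is countable.

For a vertex $v$ of $G$, let $j(v)$ be the index $j$ with $v\in V_j$, or $j(v)=\sigma$ if there is none. Let $C_v$ be the component of $G-W_{j(v)}$ that contains $v$, and define
\[
    F(v):=N(C_v)\;\cup\bigcup_{i\in I_{j(v)}}V_i .
\]
This set is countable, since $N(C_v)$ is countable by \ref{B2}. Let $T$ be the normal tree that Lemma~\ref{lem_greedy} provides for these sets. We claim that $U\subseteq V(T)$.

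If not, then some component $D$ of $G-T$ meets $U$. As the bags cover $U$, there is a least ordinal $i<\sigma$ with $V_i\cap D\ne\emptyset$. Then $D$ is connected, avoids $W_i$ and meets $V_i$, so $D\subseteq D_i$.

Consider any $v\in N(D)$, and write $j=j(v)$. By \ref{T2}, $D$ avoids $F(v)$. Since $D$ meets $V_i$, this yields
\begin{equation}
\label{eq_key}
    D\cap N(C_v)=\emptyset \qquad\text{and}\qquad i\notin I_j. \tag{$*$}
\end{equation}
The connected set $D\cup\{v\}$ thus meets $C_v$ and avoids $N(C_v)$, so it lies inside $C_v$. In particular $D$ avoids $W_j$, which forces $j\le i$. As $j\in I_j$ but $i\notin I_j$, in fact $j<i$. So $v$ lies in $W_i$ and has a neighbour in $D\subseteq D_i$, and \ref{B1} gives
\[
    v\in N(D_i)\subseteq N(V_i).
\]
Hence $ij\in E(H)$. Using $i\notin I_j$ from \eqref{eq_key} once more, we see that $j\prec i$ and that $N(V_i)\cap V_j$ is finite.

We have shown that every $v\in N(D)$ lies in a finite set of the form $N(V_i)\cap V_j$, where $j$ is a neighbour of $i$ in $H$ with $j\prec i$. Since $\prec$ is good, there are only finitely many such $j$. So $N(D)$ is finite, contradicting~\ref{T1}.
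\end{proof}

\end{document}
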